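# A short proof of Bourdon's theorem on spectra of composition operators with symbols in $\mathcal S(2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourdon determined the spectrum and essential spectrum of every composition operator on $H^2$ whose symbol lies in the Kriete–Moorhouse class $\mathcal S(2)$. We give a short proof that uses only textbook results. One factorization replaces the algebraic lemmas and the orbit-by-orbit analysis of the original proof. The Kriete–Moorhouse decomposition, which the original proof quotes, is derived from Dini's theorem and Harnack's inequality.

## 1. Introduction

Let $\mathbb D$ be the unit disk, $\mathbb T$ the unit circle and $m$ normalized arc length. Write
$$P(z,\alpha)=\frac{1-|z|^2}{|\alpha-z|^2},\qquad \Delta(r)=\{\lambda\in\mathbb C:|\lambda|\le r\}.$$
An analytic self-map $\varphi$ of $\mathbb D$ induces the bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2$. The iterates of $\varphi$ are written $\varphi^{[n]}$.

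For $\alpha\in\mathbb T$, the Aleksandrov–Clark measure $\mu_\alpha$ is the positive measure whose Poisson integral is $P(\varphi(z),\alpha)$. Let $E$ be the closure of the union of the supports of the singular parts of the $\mu_\alpha$. The map $\varphi$ belongs to $\mathcal S(2)$ if:

* **(i)** $|\varphi|<1$ almost everywhere on $\mathbb T$;
* **(ii)** $E$ is finite;
* **(iii)** for each $\zeta\in E$, we have $|\varphi(\zeta)|=1$, and $P(\varphi(\xi),\varphi(\zeta))$ is essentially bounded above and away from $0$ for $\xi\in\mathbb T$ near $\zeta$;
* **(iv)** for each $\zeta\in E$, as $z\to\zeta$ in $\mathbb D$,
$$\varphi(z)=\varphi(\zeta)+\varphi'(\zeta)(z-\zeta)+\tfrac12\varphi''(\zeta)(z-\zeta)^2+o(|z-\zeta|^2).$$

A *cycle* is a periodic orbit $\gamma\subset E$ of $\varphi$. Its length is $|\gamma|$, and we put
$$\delta_\gamma=\prod_{\zeta\in\gamma}|\varphi'(\zeta)|,\qquad \rho_\gamma=\delta_\gamma^{-1/(2|\gamma|)}.$$
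By the chain rule and the Julia–Carathéodory theorem, $\delta_\gamma=(\varphi^{[|\gamma|]})'(\zeta)$ for every $\zeta\in\gamma$. Below, an empty maximum is $0$, and $0^0=1$.

**Theorem (Bourdon).** *Let $\varphi\in\mathcal S(2)$ have Denjoy–Wolff point $\omega$, and let $\rho=\max_\gamma\rho_\gamma$.*

**(a)** *If $\omega\in\mathbb D$, then*
$$\sigma_e(C_\varphi)=\Delta(\rho),\qquad \sigma(C_\varphi)=\Delta(\rho)\cup\{\varphi'(\omega)^k:k=0,1,2,\dots\}.$$

**(b)** *If $\omega\in\mathbb T$ and $\varphi'(\omega)<1$, then $\rho=\varphi'(\omega)^{-1/2}$ and $\sigma(C_\varphi)=\sigma_e(C_\varphi)=\Delta(\rho)$.*

**(c)** *If $\omega\in\mathbb T$ and $\varphi'(\omega)=1$, then $a=\omega\varphi''(\omega)$ has positive real part, and*
$$\sigma(C_\varphi)=\sigma_e(C_\varphi)=\Delta(\rho_*)\cup\{e^{-at}:t\ge0\},\qquad \rho_*=\max_{\gamma\ne\{\omega\}}\rho_\gamma .$$

This is Theorem 4.4 of [1], together with the case of no cycles, which [1] treats separately. In (a), Bourdon lists only the powers of $\varphi'(\omega)$ that lie outside $\Delta(\rho)$. He used (c) to disprove a conjecture of Cowen [7].

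### Previous work

The only earlier proof I know is Bourdon's [1], which extends his work on symbols with one contact point [2]. It quotes the theorem of Kriete and Moorhouse [10, Corollary 5.16], generalizing [3], that $C_\varphi$ is a sum of linear fractional composition operators modulo compact operators.

Four reductions follow. They remove the orbits that leave $E$, separate the cycles, analyze a single cycle, and remove the points that lead into a cycle. Each uses its own algebraic lemma, and three need an induction.

That proof also quotes the linear fractional spectra found by Deddens, Kamowitz and Cowen, Cowen's spectral radius formula, the characterization of Fredholm composition operators, and eigenvalue results of Koenigs and of [2].

### What is new

We keep Bourdon's plan of working modulo compact operators, and simplify it in two places.

1. **One identity replaces all four reductions.** It is the factorization (1) below, and it needs no induction. Results 3.3–3.7 of [1] are special cases of the resulting Lemma 1. For two fixed points, or a single 2-cycle, (1) reduces to the identities of Le and Bourdon in [1, Propositions 3.3 and 3.6].
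2. **The Kriete–Moorhouse decomposition gets a short direct proof** (Section 3). The idea of studying compactness through the kernel $P(\varphi(\xi),\alpha)$ is Sarason's [11]; see also [5].

A reader who grants the results quoted in [1] needs only Lemma 1 and Section 5.1 to find the essential spectrum. We assume none of those results. The remaining arguments are known in substance and are given in full. Section 4 uses the Laplace transform model, as in [4] (see also [12]), and the last argument of Section 5.2 is from [2].

### Classical facts

Besides basic Hardy space theory and the Paley–Wiener theorem [9], we use the following facts. See [8, Chapter 2] for the first two and [6, Chapter XI] for the third.

**(JC)** If a self-map $\varphi$ has a finite angular derivative at $\zeta\in\mathbb T$, with $\eta=\varphi(\zeta)\in\mathbb T$, then
$$\zeta\bar\eta\,\varphi'(\zeta)=|\varphi'(\zeta)|=\liminf_{z\to\zeta}\frac{1-|\varphi(z)|}{1-|z|}>0 .$$
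Julia's inequality $P(\varphi(z),\eta)\ge P(z,\zeta)/|\varphi'(\zeta)|$ also holds. Thus $\mu_\eta$ has an atom at $\zeta$, and $\zeta\in E$.

**(DW)** If $\varphi$ is not an automorphism, its iterates converge pointwise on $\mathbb D$ to a point $\omega\in\overline{\mathbb D}$. If $\omega\in\mathbb D$, it is fixed. A point of $\mathbb T$ equals $\omega$ if and only if it is fixed with angular derivative at most $1$.

**(F)** For a bounded Hilbert space operator $T$, every point of $\sigma(T)$ in the unbounded component of $\mathbb C\setminus\sigma_e(T)$ is an eigenvalue and is isolated in $\sigma(T)$.

We test compactness on weakly null sequences. In $H^2$, such sequences are bounded and tend to $0$ uniformly on compact subsets of $\mathbb D$.

## 2. The factorization

**Lemma 1.** *Let $\varphi$ be any map defined on a finite set $E$, with values possibly outside $E$. Let $A_\zeta$, for $\zeta\in E$, be elements of a unital ring such that*
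$$A_\zeta A_\eta=0\quad\text{unless }\eta=\varphi(\zeta).$$
*Mark one point on each cycle $\gamma\subset E$. If $\zeta$ is that point, put*
$$B_\gamma=A_\zeta A_{\varphi(\zeta)}\cdots A_{\varphi^{[|\gamma|-1]}(\zeta)} .$$
*Then $1-\sum_\zeta A_\zeta$ is invertible if and only if every $1-B_\gamma$ is invertible.*

*Proof.* Write $\sum_\zeta A_\zeta=S+U$, where $S$ is the sum over marked points and $U$ the sum over unmarked points. A product of the $A_\zeta$ vanishes unless its indices are consecutive points of an orbit. Any $|E|+1$ consecutive orbit points in $E$ include a whole cycle, and hence a marked point. So $U^{|E|+1}=0$.

The only products that can survive in $S(1-U)^{-1}=S+SU+SU^2+\cdots$ start at a marked point and follow its cycle, stopping before the marked point recurs. Therefore
$$S(1-U)^{-1}=Q+\sum_\gamma B_\gamma,$$
where $Q$ is the sum of all nonempty proper initial segments of the products $B_\gamma$.

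The last index of such a segment is mapped by $\varphi$ to an unmarked point. Hence $QA_\zeta=0$ for every marked $\zeta$, which gives $Q^2=0$ and $QB_\gamma=0$. Also $B_\gamma B_{\gamma'}=0$ for $\gamma\ne\gamma'$. It follows that $(1-Q)\prod_\gamma(1-B_\gamma)=1-S(1-U)^{-1}$, that is,
$$1-\sum_\zeta A_\zeta=(1-Q)\,\Big[\prod_\gamma(1-B_\gamma)\Big]\,(1-U).\tag{1}$$
The outer factors are invertible because $Q$ and $U$ are nilpotent. The middle factors commute, so their product is invertible exactly when each of them is. ∎

## 3. Reduction to linear fractional maps

From now on $\varphi\in\mathcal S(2)$. For $\zeta\in\mathbb T$ let
$$\tau_\zeta(z)=\frac{\zeta+z}{\zeta-z}=\frac{2}{1-\bar\zeta z}-1 .$$
This maps $\mathbb D$ onto the right half-plane, sends $\zeta$ to $\infty$, and has real part $P(z,\zeta)$.

Fix $\zeta\in E$, and put $\eta=\varphi(\zeta)$, $\delta_\zeta=|\varphi'(\zeta)|$ and $x=1-\bar\zeta z$. By (iv) and (JC),
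$$1-\bar\eta\varphi(z)=\delta_\zeta\,x\Big(1-\frac{\zeta\varphi''(\zeta)}{2\varphi'(\zeta)}\,x+o(|x|)\Big).$$
Taking reciprocals gives, as $z\to\zeta$ in $\mathbb D$,
$$\tau_\eta(\varphi(z))=\frac{\tau_\zeta(z)+c_\zeta}{\delta_\zeta}+o(1),\qquad c_\zeta=1-\delta_\zeta+\frac{\zeta\varphi''(\zeta)}{\varphi'(\zeta)} .\tag{2}$$
Passing to radial limits, (2) also holds as $z\to\zeta$ along $\mathbb T$ outside a null set. There $\operatorname{Re}\tau_\zeta=0$, so (iii) gives $\operatorname{Re}c_\zeta>0$.

Define the linear fractional map $\psi_\zeta$ by dropping the error term:
$$\tau_{\varphi(\zeta)}\circ\psi_\zeta=\frac{\tau_\zeta+c_\zeta}{\delta_\zeta}.\tag{3}$$
It is continuous on $\overline{\mathbb D}$, and since $\operatorname{Re}c_\zeta>0$,
$$\psi_\zeta(\zeta)=\varphi(\zeta),\qquad \psi_\zeta\big(\overline{\mathbb D}\setminus\{\zeta\}\big)\subset\mathbb D.\tag{4}$$

**Lemma 2 (Kriete–Moorhouse).** *The operator $K=C_\varphi-\sum_{\zeta\in E}C_{\psi_\zeta}$ is compact.*

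*Proof.* Let $f_n\to0$ weakly, with $\|f_n\|\le1$. We show that $\|Kf_n\|\to0$.

*Away from $E$.* Let $p(\xi)=\prod_{\zeta\in E}|\xi-\zeta|^2$ on $\mathbb T$. By (i) and Fatou's theorem, the absolutely continuous part of $\mu_\alpha$ is $P(\varphi,\alpha)\,dm$. Since $p$ vanishes on $E$,
$$G(\alpha):=\int p\,P(\varphi,\alpha)\,dm=\int p\,d\mu_\alpha .$$
The $k$th Fourier coefficient of $\mu_\alpha$ is $2^{|k|}$ times that of $\xi\mapsto P(\varphi(\xi/2),\alpha)$, so it is continuous in $\alpha$. As $p$ is a trigonometric polynomial, $G$ is continuous.

For $r<1$, the part of the first integral taken over $\{|\varphi|\le r\}$ is also continuous in $\alpha$. Hence so is
$$G_r(\alpha)=\int_{\{|\varphi|>r\}}p\,P(\varphi,\alpha)\,dm .$$
By (i), $G_r$ decreases pointwise to $0$ as $r\uparrow1$. By Dini's theorem, $\|G_r\|_\infty\to0$.

Using $|f_n(z)|^2\le\int P(z,\alpha)|f_n(\alpha)|^2\,dm(\alpha)$ at the points $z=\varphi(\xi)$ with $|z|>r$, and then Fubini's theorem, we get
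$$\int p\,|f_n\circ\varphi|^2\,dm\le\|p\|_\infty\max_{|z|\le r}|f_n(z)|^2+\|G_r\|_\infty .$$
Letting $n\to\infty$ and then $r\to1$ gives
$$\int p\,|f_n\circ\varphi|^2\,dm\to0.\tag{5}$$

*Near $\zeta\in E$.* For $\xi\in\mathbb T\setminus\{\zeta\}$, the point $\tau_{\varphi(\zeta)}(\psi_\zeta(\xi))$ has constant positive real part. By (2), it differs from $\tau_{\varphi(\zeta)}(\varphi(\xi))$ by $o(1)$. So the hyperbolic distance between $\varphi(\xi)$ and $\psi_\zeta(\xi)$ tends to $0$ as $\xi\to\zeta$ outside a null set.

Given $\varepsilon>0$, Harnack's inequality therefore provides disjoint open arcs $I_\zeta\ni\zeta$ such that
$$|P(\varphi(\xi),\alpha)-P(\psi_\zeta(\xi),\alpha)|\le\varepsilon\,P(\psi_\zeta(\xi),\alpha)$$
for almost every $\xi\in I_\zeta$ and all $\alpha\in\mathbb T$. For such $\xi$, Poisson's formula and the Cauchy–Schwarz inequality give
$$|f_n(\varphi(\xi))-f_n(\psi_\zeta(\xi))|^2\le\varepsilon^2\int P(\psi_\zeta(\xi),\alpha)\,|f_n(\alpha)|^2\,dm(\alpha).$$
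By Fatou's lemma and the mean value property,
$$\int P(\psi_\zeta(\xi),\alpha)\,dm(\xi)\le P(\psi_\zeta(0),\alpha)\le M_\zeta:=\frac{2}{1-|\psi_\zeta(0)|}.$$
Hence
$$\int_{I_\zeta}|f_n\circ\varphi-f_n\circ\psi_\zeta|^2\,dm\le M_\zeta\,\varepsilon^2.\tag{6}$$

*Conclusion.* By (4), $f_n\circ\psi_\zeta\to0$ uniformly on $\mathbb T\setminus I_\zeta$. By (5), $f_n\circ\varphi\to0$ in $L^2(\mathbb T\setminus\bigcup_\zeta I_\zeta)$, since $p$ is bounded away from $0$ on that set. With (6), this gives $\limsup_n\|Kf_n\|^2\le\varepsilon^2\sum_\zeta M_\zeta$, and $\varepsilon$ is arbitrary. ∎

## 4. A single linear fractional map

**Lemma 3.** *Let $\tau=\tau_\zeta$ for some $\zeta\in\mathbb T$, and suppose that $\tau\circ\psi=(\tau+c)/\delta$ with $\delta>0$ and $\operatorname{Re}c>0$. Then*
$$\sigma_e(C_\psi)=\begin{cases}\Delta(\delta^{-1/2})&\text{if }\delta\ne1,\\ \{e^{-ct}:t\ge0\}\cup\{0\}&\text{if }\delta=1.\end{cases}$$

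*Proof.* By the Paley–Wiener theorem, transferred to the disk,
$$Vg=\frac{1+\tau}{\sqrt2}\int_0^\infty g(t)e^{-t\tau}\,dt$$
defines a unitary operator $V:L^2(0,\infty)\to H^2$. Define $W=W_{c,\delta}$ on $L^2(0,\infty)$ by
$$(Wg)(t)=e^{-ct}g(\delta t).$$
A change of variable gives
$$(C_\psi V-VW)g=\frac{c+\delta-1}{\sqrt2\,\delta}\int_0^\infty g(t)\,e^{-t(\tau+c)/\delta}\,dt .$$
On $\mathbb T\times(0,\infty)$ the exponential has modulus $e^{-t\operatorname{Re}c/\delta}$, which is square integrable. So $C_\psi V-VW$ is Hilbert–Schmidt, and $\sigma_e(C_\psi)=\sigma_e(W)$.

If $\delta=1$, then $W$ is multiplication by $e^{-ct}$. Its essential spectrum is the closure of the range of this function.

If $\delta<1$, the linearly independent functions
$$g_s(t)=t^se^{-ct/(1-\delta)},\qquad \operatorname{Re}s>-\tfrac12,$$
lie in $L^2(0,\infty)$ and satisfy $Wg_s=\delta^sg_s$. Every $\lambda$ with $0<|\lambda|<\delta^{-1/2}$ equals $\delta^s$ for infinitely many such $s$, so it lies in $\sigma_e(W)$. Since $\sigma_e(W)$ is closed and $\|W\|\le\delta^{-1/2}$, we get $\sigma_e(W)=\Delta(\delta^{-1/2})$.

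If $\delta>1$, apply the previous case to $W_{c,\delta}^*=\delta^{-1}W_{\bar c/\delta,\,1/\delta}$. ∎

## 5. Proof of the theorem

### 5.1. The essential spectrum

Fix $\lambda\ne0$, and let $A_\zeta$ be the class of $\lambda^{-1}C_{\psi_\zeta}$ in the Calkin algebra. By Lemma 2, $\lambda\in\sigma_e(C_\varphi)$ exactly when $1-\sum_\zeta A_\zeta$ is not invertible.

If $\zeta,\eta\in E$ and $\eta\ne\varphi(\zeta)$, then by (4) the map $\psi_\eta\circ\psi_\zeta$ takes $\overline{\mathbb D}$ to a compact subset of $\mathbb D$. So $C_{\psi_\zeta}C_{\psi_\eta}=C_{\psi_\eta\circ\psi_\zeta}$ is compact, and $A_\zeta A_\eta=0$. Lemma 1 now gives
$$\lambda\in\sigma_e(C_\varphi)\iff\lambda^{|\gamma|}\in\sigma_e(C_{\psi_\gamma})\ \text{ for some cycle }\gamma.\tag{7}$$
Here $\psi_\gamma=\psi_{\varphi^{[|\gamma|-1]}(\zeta)}\circ\cdots\circ\psi_\zeta$, where $\zeta$ is the marked point of $\gamma$.

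Composing the affine maps in (3) gives $\tau_\zeta\circ\psi_\gamma=(\tau_\zeta+c_\gamma)/\delta_\gamma$, where $c_\gamma$ is a combination of the $c_\eta$, $\eta\in\gamma$, with positive coefficients. So $\operatorname{Re}c_\gamma>0$, and Lemma 3 applies. Each cycle with $\delta_\gamma\ne1$ thus contributes exactly $\Delta(\rho_\gamma)\setminus\{0\}$ in (7).

The iterate $\varphi^{[|\gamma|]}$ also has Denjoy–Wolff point $\omega$, so (DW) shows that $\delta_\gamma>1$ unless $\gamma=\{\omega\}$. If $\omega\in\mathbb T$, then $\omega\in E$ by (JC), so $\{\omega\}$ is a cycle. The three cases follow.

* In case (a), every cycle contributes a disk, and the largest radius is $\rho$.
* In case (b), $\{\omega\}$ contributes the disk of radius $\varphi'(\omega)^{-1/2}>1$, and every other $\rho_\gamma$ is less than $1$.
* In case (c), formula (2) gives $c_\omega=a$, so $\operatorname{Re}a>0$. The cycle $\{\omega\}$ contributes $\{e^{-at}:t\ge0\}$, and the other cycles contribute disks.

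Finally, $0\in\sigma_e(C_\varphi)$. If there is a cycle, this holds because $\sigma_e(C_\varphi)$ is closed. If there is none, it holds because $\sigma_e(C_\varphi)$ is nonempty and has no other point. This proves all the statements about $\sigma_e(C_\varphi)$.

### 5.2. The spectrum

The complement of $\sigma_e(C_\varphi)$ is connected. This is clear in cases (a) and (b). In case (c), put $\kappa=\operatorname{Im}a/\operatorname{Re}a$. The homeomorphism $re^{i\theta}\mapsto re^{i(\theta-\kappa\log r)}$ of $\mathbb C$ carries $\sigma_e(C_\varphi)$ onto $\Delta(\rho_*)\cup[0,1]$, whose complement is connected.

Let $\lambda\in\sigma(C_\varphi)\setminus\sigma_e(C_\varphi)$. By (F), $\lambda$ is isolated in $\sigma(C_\varphi)$, and $f\circ\varphi=\lambda f$ for some nonzero $f\in H^2$. Along any orbit $z_n=\varphi^{[n]}(z_0)$ in $\mathbb D$ we have $z_n\to\omega$ and $f(z_n)=\lambda^nf(z_0)$.

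**Case (a).** If $f$ vanishes to order $k\ge0$ at $\omega$, comparing coefficients of $(z-\omega)^k$ in $f\circ\varphi=\lambda f$ gives $\lambda=\varphi'(\omega)^k$.

Conversely, for each $k\ge0$, the operator $C_\varphi$ acts on $H^2/(z-\omega)^{k+1}H^2$ by a triangular matrix with diagonal $1,\varphi'(\omega),\dots,\varphi'(\omega)^k$. So $C_\varphi-\varphi'(\omega)^kI$ is not onto, and $\varphi'(\omega)^k\in\sigma(C_\varphi)$.

**Case (b).** Choose $z_0$ with $f(z_0)\ne0$. By (JC), $\liminf_n(1-|z_{n+1}|)/(1-|z_n|)\ge\varphi'(\omega)$, and hence $\liminf_n(1-|z_n|)^{1/n}\ge\varphi'(\omega)$. Taking $n$th roots in
$$|\lambda|^n|f(z_0)|=|f(z_n)|\le\|f\|\,(1-|z_n|)^{-1/2}$$
gives $|\lambda|\le\varphi'(\omega)^{-1/2}=\rho$. This contradicts $\lambda\notin\sigma_e(C_\varphi)$, so $\sigma(C_\varphi)=\sigma_e(C_\varphi)$.

**Case (c).** Here $\lambda\ne0,1$, since $0$ and $1$ lie in $\sigma_e(C_\varphi)$. For any orbit, put $w_n=\tau_\omega(z_n)$. By (2), $w_{n+1}-w_n\to a$. So $w_n/n\to a$, and
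$$1-|z_n|^2=\frac{4\operatorname{Re}w_n}{|1+w_n|^2}\sim\frac{4\operatorname{Re}a}{|a|^2\,n}.$$
The points $z_n$ are distinct, since an orbit tending to $\mathbb T$ cannot repeat. Thus no orbit satisfies the Blaschke condition. A zero of $f$ would force $f$ to vanish on a whole orbit, so $f$ has no zeros.

Write $f=e^h$ with $h$ analytic. Then $h\circ\varphi-h$ is a continuous logarithm of $\lambda$, and hence a constant $\beta\ne0$. For $0<s<1$, the function $e^{sh}$ lies in $H^2$ because $|f|^s\le1+|f|$, and it is an eigenfunction with eigenvalue $e^{s\beta}$. Letting $s\uparrow1$ shows that $\lambda=e^\beta$ is not isolated in $\sigma(C_\varphi)$, a contradiction. So $\sigma(C_\varphi)=\sigma_e(C_\varphi)$. ∎

## References

1. P. S. Bourdon, *Spectra of composition operators with symbols in $\mathcal S(2)$*, J. Operator Theory **75** (2016), 21–48. Result numbers refer to arXiv:1401.2680.
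2. P. S. Bourdon, *Spectra of some composition operators and associated weighted composition operators*, J. Operator Theory **67** (2012), 537–560; arXiv:0908.1405.
3. P. S. Bourdon, D. Levi, S. K. Narayan and J. H. Shapiro, *Which linear-fractional composition operators are essentially normal?*, J. Math. Anal. Appl. **280** (2003), 30–53.
4. I. Chalendar and J. R. Partington, *Composition operators on function spaces on the halfplane: spectra and semigroups*, arXiv:2204.05894.
5. J. A. Cima and A. L. Matheson, *Essential norms of composition operators and Aleksandrov measures*, Pacific J. Math. **179** (1997), 59–64.
6. J. B. Conway, *A Course in Functional Analysis*, 2nd ed., Springer, 1990.
7. C. C. Cowen, *Composition operators on $H^2$*, J. Operator Theory **9** (1983), 77–106.
8. C. C. Cowen and B. D. MacCluer, *Composition Operators on Spaces of Analytic Functions*, CRC Press, 1995.
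9. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
10. T. Kriete and J. Moorhouse, *Linear relations in the Calkin algebra for composition operators*, Trans. Amer. Math. Soc. **359** (2007), 2915–2944.
11. D. Sarason, *Composition operators as integral operators*, in *Analysis and Partial Differential Equations*, Dekker, 1990, 545–565.
12. R. Schroderus, *Spectra of linear fractional composition operators on the Hardy and weighted Bergman spaces of the half-plane*, arXiv:1605.01859.
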